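\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\ov}{\overline}
\newcommand{\ii}{\overline{\imath}}
\newcommand{\jj}{\overline{\jmath}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\lx}{<_{\mathrm{lex}}}

\title{Maximal EM-types and Ramsey Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scow proved that, for a locally finite ordered structure $\I$ satisfying an isolation hypothesis, the modeling property for $\I$-indexed indiscernibles is equivalent to the Ramsey property for the age of $\I$. We give a short, self-contained proof, without that hypothesis. Every EM-type extends to a maximal one, and a single two-coloring shows that a realization of a maximal EM-type is indiscernible. The converse is one application of compactness.
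\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A family $(a_i : i\in I)$ indexed by a structure $\I$ is \emph{indiscernible} if index tuples with the same quantifier-free type always pick out parameters with the same complete type. The notion is due to Shelah \cite{sh90}. One says that $\I$-indexed indiscernibles have the \emph{modeling property} if every family can be replaced by an indiscernible one that exhibits no new finite patterns. Scow related this property to structural Ramsey theory, first for ordered structures in a finite relational language \cite{sc12}. The main theorem of \cite{sc15} (Theorem 3.12 there) concerns structures $\I$ that are locally finite, linearly ordered by one of their relations, and \texttt{qfi}, meaning that each realized quantifier-free type is isolated by a quantifier-free formula. It says that the modeling property holds exactly when $\age(\I)$ is a Ramsey class. The \texttt{qfi} hypothesis was removed in \cite{sc21} by running the same argument in a larger language. Meir and Papadopoulos \cite{mp22}, using infinitary expansions, went on to treat structures that are unordered or not locally finite.

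The proof in \cite{sc15,sc21} obtains an indiscernible by finite approximation. One fixes a finite set $\Delta$ of formulas and finitely many quantifier-free types, colors index tuples by $\Delta$-types, and homogenizes for one quantifier-free type after another, by induction. Such iterations also appear in \cite{hi12,mp22}. The converse has two stages. A compactness argument over the diagram of $\I$ gives a bad coloring of all of $\I$, and this is where \texttt{qfi} or the larger language enters. The coloring is then converted into a target structure. For the related problem of finding canonical functions, Bodirsky and Pinsker \cite{bp16} avoid the iteration by appealing to the Kechris--Pestov--Todor\v{c}evi\'{c} theorem \cite{kpt05}.

We replace the approximation by an extremal choice: \emph{among the families locally based on the given one, take one whose EM-type is maximal}. Such a family exists for every $\I$. If $\age(\I)$ is Ramsey, then coloring by the truth value of one formula shows that this family is already indiscernible. There is no induction, and no Ramsey theorem for several quantifier-free types at once. For the converse we apply compactness directly to the finite bad colorings, in a language containing no symbol of $\I$. This produces the target structure in one step, and the question of isolating types does not arise. The only results used are the compactness theorem and Zorn's lemma.

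Several ingredients are borrowed. EM-types over a general index structure, and their relation to being locally based, come from \cite{sc15}. Their description by ``rules'' appears in \cite{bs22}, and the sets of formulas with the subtree property in \cite{tt12} play a similar role. Coding colors by predicates is from \cite{sc12,sc15}. The maximality argument follows the pattern of Lindenbaum's lemma. It is the analogue for EM-types of passing to a minimal subflow in topological dynamics; compare \cite{kpt05} and the use of thick sets in \cite{zu14}.

Section \ref{s2} records three elementary facts about rules. In Section \ref{s3} we prove the equivalence, Theorem \ref{main}, and note that the same proof covers arbitrary index structures.

\subsection{conventions}
Throughout, $\I$ is a structure with underlying set $I$ in a language $L'$. Neither is assumed countable. We write $\langle\ii\rangle$ for the substructure generated by a finite tuple $\ii$. The structure $\I$ is \emph{locally finite} if every $\langle\ii\rangle$ is finite, and $\age(\I)$ is the class of structures isomorphic to some $\langle\ii\rangle$.

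The letters $p,q$ denote complete quantifier-free types of nonempty finite tuples from $\I$. For $X\subseteq I$, let $q(X)$ be the set of tuples from $X$ that realize $q$ in $\I$. A \emph{partial embedding} is a map $f:X\to I$ that preserves the quantifier-free type of every finite tuple. When $X$ is a substructure, this is just an embedding.

Parameters come from a monster model $\Mm$ in a language $L$. An \emph{$X$-indexed family} is a family $a=(a_i : i\in X)$ of tuples from $\Mm$ of one fixed finite length, and each variable $x_i$ has that length. If $X$ is not mentioned, it is $I$. For $\ii=(i_1,\dots,i_n)$ we put $a_{\ii}=(a_{i_1},\dots,a_{i_n})$, and likewise $x_{\ii}$. Finally, $\varphi^0$ is $\varphi$, $\varphi^1$ is $\neg\varphi$, and $k=\{0,\dots,k-1\}$.

\section{Basic notions}\label{s2}

\begin{definition}
Let $a$ and $b$ be families.
\begin{enumerate}
\item $b$ is an \emph{$\I$-indexed indiscernible} if, for each $q$, the tuples $b_{\ii}$ with $\ii\in q(I)$ all have the same type in $\Mm$.
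\item $b$ is \emph{locally based on} $a$ if, for each finite set $\Delta$ of $L$-formulas, each $q$ and each $\ii\in q(I)$, there is $\jj\in q(I)$ such that $b_{\ii}$ and $a_{\jj}$ have the same $\Delta$-type.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{rule} is a pair $(q,\varphi)$, where $q$ is the quantifier-free type of an $n$-tuple from $\I$ and $\varphi(x_1,\dots,x_n)$ is an $L$-formula.
\begin{enumerate}
\item An $X$-indexed family $a$ \emph{obeys} $(q,\varphi)$ if $\vDash\varphi(a_{\ii})$ for all $\ii\in q(X)$. It obeys a set of rules if it obeys each of them.
\item The \emph{EM-type} $\EM(a)$ of an $I$-indexed family $a$ is the set of rules it obeys.
\item A set of rules is \emph{consistent} if some $I$-indexed family obeys it.
\end{enumerate}
\end{definition}

\begin{proposition}\label{rules}
Let $a,b$ be $I$-indexed families and $R$ a set of rules.
\begin{enumerate}
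\item $b$ is locally based on $a$ if and only if $b$ obeys $\EM(a)$.
\item If $b$ obeys $R$ and $f:X\to I$ is a partial embedding, then $(b_{f(i)} : i\in X)$ obeys $R$.
\item If $R$ is inconsistent, then there are finite sets $R_0\subseteq R$ and $X\subseteq I$ such that no $X$-indexed family obeys $R_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For finite $\Delta$, the $\Delta$-type of a finite tuple is expressed by one formula. So $b$ is locally based on $a$ exactly when, for all $q$ and $\varphi$, if $\varphi$ fails of some $b_{\ii}$ with $\ii\in q(I)$, then it fails of some $a_{\jj}$ with $\jj\in q(I)$. Now take the contrapositive.

(2) $f$ maps $q(X)$ into $q(I)$.

(3) The set $\{\varphi(x_{\ii}) : (q,\varphi)\in R,\ \ii\in q(I)\}$ is not realized in $\Mm$, so by saturation some finite subset is not. That subset involves finitely many rules and finitely many indices.
\end{proof}

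\section{Modeling property and Ramsey classes}\label{s3}

\begin{definition}
$\I$-indexed indiscernibles have the \emph{modeling property} if, for every family $a$ in a monster model of any theory, some $\I$-indexed indiscernible in that model is locally based on $a$.
\end{definition}

\begin{definition}
Let $\binom{C}{A}$ be the set of substructures of $C$ isomorphic to $A$. We write $C\to(B)^A_k$ if every map $\binom{C}{A}\to k$ is constant on $\binom{B'}{A}$ for some $B'\in\binom{C}{B}$. A class of finite structures is a \emph{Ramsey class} if, for all members $A,B$ and all $k\geq1$, some member $C$ satisfies $C\to(B)^A_k$.
\end{definition}

We first restate the Ramsey property in terms of tuples. This is our only use of the order or of local finiteness.

\begin{lemma}\label{tuples}
Let $\I$ be locally finite and linearly ordered by one of its relations. Then $\age(\I)$ is a Ramsey class if and only if the following holds.
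\begin{itemize}
\item[$(*)$] For every $q$, every finite $B\subseteq I$ and every $k\geq1$, there is a finite $C\subseteq I$ such that each coloring $c:q(C)\to k$ admits a partial embedding $f:B\to C$ with $c\circ f$ constant on $q(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
The requirement on $C$ in $(*)$ survives shrinking $B$ and enlarging $C$. By local finiteness, we may therefore let $B$ and $C$ range over finite substructures. The requirement then says that each $c:q(C)\to k$ is constant on $q(B')$ for some $B'\in\binom{C}{B}$.

Fix $\ii\in q(I)$ and let $A=\langle\ii\rangle$. Up to isomorphism, every member of $\age(\I)$ arises in this way from some $q$. For a substructure $D\subseteq\I$, the elements of $q(D)$ are the tuples $e(\ii)$ for embeddings $e:A\to D$. Such an $e$ is determined by its range $\langle e(\ii)\rangle$, because $A$ is finite and $e$ is increasing. Hence $\jj\mapsto\langle\jj\rangle$ is a bijection from $q(D)$ onto $\binom{D}{A}$. Applying this to $D=C$ and $D=B'$, we see that the requirement is exactly $C\to(B)^A_k$.
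\end{proof}

The next theorem is \cite[Theorem 3.12]{sc15}, with \texttt{qfi} omitted as in \cite{sc21}.

\begin{theorem}\label{main}
Let $\I$ be locally finite and linearly ordered by one of its relations. Then $\I$-indexed indiscernibles have the modeling property if and only if $\age(\I)$ is a Ramsey class.
\end{theorem}

\begin{proof}
By Lemma \ref{tuples}, it suffices to show that the modeling property is equivalent to $(*)$.

\medskip
$\Leftarrow$: Assume $(*)$ and let $a$ be a family. By Proposition \ref{rules}(3), the union of a chain of consistent sets of rules is consistent. So Zorn's lemma gives a maximal consistent set $R\supseteq\EM(a)$. Let $b$ be a family obeying $R$. By Proposition \ref{rules}(1), $b$ is locally based on $a$. To see that $b$ is indiscernible, it is enough to show that for every rule $(q,\varphi)$, either $(q,\varphi)$ or $(q,\neg\varphi)$ lies in $R$.

Suppose that neither does. By maximality and Proposition \ref{rules}(3), for each $t\in\{0,1\}$ there is a finite $X_t\subseteq I$ such that
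\begin{equation}\label{obstacle}
\text{no $X_t$-indexed family obeys } R\cup\{(q,\varphi^t)\}.
\end{equation}
Give $\ii\in q(I)$ the color $t$ for which $\vDash\varphi^t(b_{\ii})$. By $(*)$ with $B=X_0\cup X_1$, there are a partial embedding $f:B\to I$ and a single $t$ such that $\vDash\varphi^t(b_{f(\ii)})$ for all $\ii\in q(B)$. Thus $(b_{f(i)} : i\in X_t)$ obeys $(q,\varphi^t)$. It also obeys $R$, by Proposition \ref{rules}(2). This contradicts \eqref{obstacle}.

\medskip
$\Rightarrow$: Suppose that $(*)$ fails for $q$, $B$ and $k$. Let $\ov{s}$ enumerate $B$, and let $p$ be its quantifier-free type. Let $L$ consist of relation symbols $P_0,\dots,P_{k-1}$ of the same arity as $q$, and put
\[
\theta(x_{\ov{s}}) \;:=\; \bigwedge_{t<k}\ \bigwedge_{\ii,\jj\in q(B)}\bigl(P_t(x_{\ii})\leftrightarrow P_t(x_{\jj})\bigr),
\]
where the $x_i$ are single variables. Consider the set of $L$-formulas
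\[
\Sigma \;:=\; \{\neg\theta(x_{\ov{u}}) : \ov{u}\in p(I)\}\ \cup\ \{x_i\neq x_j : i\neq j \text{ in } I\}.
\]
Given a finite $C\subseteq I$, choose $c:q(C)\to k$ witnessing that $C$ fails the requirement in $(*)$. Make the set $I$ an $L$-structure by interpreting $P_t$ as $c^{-1}(t)$. Each $\ov{u}\in p(C)$ is $f(\ov{s})$ for a partial embedding $f:B\to C$. As $c\circ f$ is not constant on $q(B)$, this structure satisfies $\neg\theta(\ov{u})$. So the assignment $x_i\mapsto i$ satisfies every formula of $\Sigma$ whose indices lie in $C$.

By compactness, $\Sigma$ is realized by a family $a$ in some $L$-structure, which we extend elementarily to a monster model. Then $a$ obeys $(p,\neg\theta)$, and by Proposition \ref{rules}(1) so does every family locally based on $a$. But every indiscernible $b$ satisfies $\theta(b_{\ov{s}})$. Hence the modeling property fails.
\end{proof}

\begin{remark}
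In \cite{sc15} indiscernibles are assumed to have pairwise distinct entries. Under that convention the initial family in the modeling property must be taken with distinct entries too, since only constant families are locally based on a constant one. The proof covers this reading as well. A family locally based on one with distinct entries again has distinct entries, and the counterexample $a$ has distinct entries by the choice of $\Sigma$.
\end{remark}

\subsection{applications}

After its first sentence, the proof of Theorem \ref{main} assumes nothing about $\I$. It therefore gives the following.

\begin{corollary}\label{general}
For an arbitrary structure $\I$, the following are equivalent.
\begin{enumerate}
\item $\I$-indexed indiscernibles have the modeling property.
\item $\I$ satisfies $(*)$.
\item For every $q$, every finite $B\subseteq I$ and every $c:q(I)\to2$, there is a partial embedding $f:B\to I$ with $c\circ f$ constant on $q(B)$.
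\end{enumerate}
\end{corollary}

\begin{proof}
The argument for $\Rightarrow$ shows that (1) implies (2). Restricting $c$ to $q(C)$ shows that (2) implies (3). The argument for $\Leftarrow$ uses only (3) and yields (1).
\end{proof}

Thus the two familiar reductions, from $k$ colors to two and from finite structures to $\I$ itself, are consequences of the proof rather than steps in it.

When $\I$ is locally finite but not necessarily ordered, the correspondence $e\mapsto e(\ii)$ from Lemma \ref{tuples} identifies $(*)$ with the Ramsey property for colorings of embeddings. So Corollary \ref{general} also recovers \cite[Theorem A]{mp22}. A characterization without local finiteness, by a ``finitary'' Ramsey property, is likewise due to \cite{mp22}.

Finally, as in \cite{sc15}, the theorem turns results on tree indiscernibles into known partition theorems. Let $I_0=(\omega^{<\omega},\unlhd,\wedge,\lx)$ carry the initial-segment order, its meet, and the lexicographic order. Let $I_s$ be its expansion by a predicate for each level.

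\begin{corollary}[see \cite{sc15}]
Both $\age(I_0)$ and $\age(I_s)$ are Ramsey classes.
\end{corollary}

\begin{proof}
Both structures are linearly ordered by $\lx$. Both are locally finite, since finitely many sequences have only finitely many initial segments. Indiscernibles indexed by either have the modeling property \cite{kks14,tt12}, so Theorem \ref{main} applies.
\end{proof}

\end{document}
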